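\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\renewcommand{\L}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GH}{\mathfrak H}
\newcommand{\gd}{\mathfrak d}
\newcommand{\gm}{\mathfrak m_{a.c.}}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\bh}{\mathbf h}
\newcommand{\bb}{\mathbf b}
\newcommand{\BA}{\mathbf A}
\newcommand{\BH}{\mathbf H}
\newcommand{\BJ}{\mathbf J}
\newcommand{\BK}{\mathbf K}
\newcommand{\BL}{\mathbf L}
\newcommand{\BM}{\mathbf M}
\newcommand{\BS}{\mathbf S}
\newcommand{\BT}{\mathbf T}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\jD}{\langle D\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
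\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond the critical coupling]{On the Birman--Schwinger principle
beyond the critical value of the coupling parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a family of quadratic forms $\bh_0-\a\bb$, assuming only
that $\bb$ is bounded relative to $\bh_0$. In some known examples the
operator acquires new absolutely continuous (a.c.) spectrum for large
$\a$; in others it ceases to be self-adjoint. We prove an identity
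which governs both effects for almost every $\a$. When the deficiency
indices are finite and equal, it says that the a.c.\ multiplicity of the
Birman--Schwinger operator at the point $1/\a$ is the a.c.\ multiplicity
of the perturbed operator plus the number of channels through which
probability is lost. This gives the general scheme asked for by
Rozenblum and Solomyak. For models of Smilansky's type with oscillator
levels $a_n$ and a band coupling matrix, the kind of transition is
decided by the convergence of $\sum a_n^{-1}$. We also treat the
Rozenblum--Solomyak transmission problem in higher dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

The simplest version of Smilansky's irreversible quantum graph
\cite{Sm} is a family $\BA_\a$ of operators which couple a particle on
the line to a harmonic oscillator through a transmission condition. Its
quadratic form is
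\begin{equation}\label{form}
\bh_\a=\bh_0-\a\bb,
\end{equation}
where $\bb$ is bounded relative to $\bh_0$ without being compact. The
form stays semi-bounded only up to a critical value $\a_*$. For
$\a>\a_*$ the operator is still self-adjoint, and a new branch of
absolutely continuous (a.c.) spectrum covers the real line; see Solomyak
\cite{So} and Naboko and Solomyak \cite{NS}. Variants of the model were
studied in \cite{ES}, \cite{BE}, \cite{EL}.

Rozenblum and Solomyak \cite{RS} analysed two more families of the shape
\eqref{form}, called $\BL_\a$ and $\BM_\a$, and found a different
transition. Above the critical value the deficiency indices become
$(2,2)$ and $(1,1)$ respectively, while the essential spectrum does not
change. They raised the problem of finding a general scheme containing
all three examples. The existing proofs use the precise asymptotics of
solutions of a recurrence equation attached to each model.

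The usual general tool for \eqref{form} is the Birman--Schwinger
principle. Let $\BH_0$ be the operator of the form $\bh_0$. For
$\L<\inf\s(\BH_0)$ let $\BK(\L)$ be the bounded operator with the form
$\bb[(\BH_0-\L)^{-1/2}f]$. If $\BK(\L)$ is compact, then $\L$ is an
eigenvalue of the perturbed operator exactly when $1/\a$ is an
eigenvalue of $\BK(\L)$, and the multiplicities agree. The principle has
been extended in several directions \cite{BEG}, \cite{HK}, \cite{Pu},
and for Weyl functions of a special structure it can be improved to a
unitary equivalence \cite{Pa}. A related link between self-adjointness
and the spectrum of a boundary operator is given in \cite{BP}. In the
supercritical regime, however, $1/\a$ lies inside the essential spectrum
of every $\BK(\L)$, and the form defines no closed operator in the usual
way. We know of no general theorem describing the spectrum in this
situation.

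The purpose of this paper is to prove such a theorem. For almost every
(a.e.) $\a$ the family has a distinguished realization $\BH_\a$, which
is the limit as $\e\searrow0$ of the operators with the forms
$(1-i\e)\bh_0-\a\bb$. It is dissipative, and it loses probability
through a certain number $\d(\a)$ of channels, possibly zero. Our main
result, Theorem~\ref{main}, is an exact identity between the spectral
measure of $\BH_\a$ and that of $\BK(\L)$, in which the energy and the
coupling parameter exchange their roles. It requires nothing but the
relative boundedness of $\bb$. If the deficiency indices are finite and
equal, and $\wh\BH_\a$ is any self-adjoint realization, it yields
\begin{equation}\label{intro}
\gm(1/\a;\BK(\L))=\gm(\L;\wh\BH_\a)+\d(\a)
\end{equation}
for a.e.\ $\a$ and $\L$. Here $\gm$ is the multiplicity of the a.c.\
spectrum. For $\BA_\a$, $\BL_\a$ and $\BM_\a$ with $\a>\a_*$, formula
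\eqref{intro} reads $1=1+0$, $2=0+2$ and $1=0+1$. So the two transitions
have the same source, the a.c.\ spectrum of $\BK(\L)$. In
section~\ref{cons} we find a necessary and sufficient condition for
$\d(\a)$ to vanish, and a trace condition under which $\d(\a)$ takes up
the whole multiplicity.

Two applications follow. In section~\ref{band} the oscillator has
arbitrary levels $a_n$ and the coupling is a band matrix with no
regularity at all. The transition is of Smilansky's kind if
$\sum a_n^{-1}=\infty$, and of the Rozenblum--Solomyak kind otherwise.
In particular, the new a.c.\ branch of \cite{NS} survives, for a.e.\
$\a$, under perturbations of square-summable variation. In
section~\ref{high} we consider the analogue of $\BL_\a$ in dimension
three and higher, where no recurrence equation is available. Under a
non-degeneracy condition we show that infinitely many channels open
immediately above $\a_*$.

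Several ideas are borrowed. The construction of $\BH_\a$ by analytic
continuation and Fatou's theorem is an abstract form of Nelson's
construction \cite{N} for singular potentials. Dissipative evolutions
were represented as averages over boundary conditions by Powers and
Radin \cite{PR}; Theorem~\ref{cut} is in the same spirit. For compact
perturbations our identity is a relative of the spectral averaging
formula of Birman and Solomyak \cite{BS}, see also \cite{GM}.
Theorem~\ref{sum} adapts the theory of characteristic functions
\cite{SF}, and section~\ref{high} uses the Mourre theory for operators
of order zero from \cite{CS}, \cite{C}.

The general results concern a.e.\ $\a$. They do not describe individual
couplings such as $\a_*$, and this restriction cannot simply be dropped,
see Remark~\ref{sharp}. Eigenvalue asymptotics are not considered here.

\section{Setting of the problem. Auxiliary facts}\label{set}

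Let $\BH_0$ be a self-adjoint operator in a separable Hilbert space
$\GH$, with $\l_0=\inf\s(\BH_0)>-\infty$. Let $\bh_0$ be its form and
$\gd$ the form domain. Let $\bb$ be a Hermitian form on $\gd$ which is
continuous in the form norm. These are our only standing assumptions.
For $\L<\l_0$ we put
\[
C_\L=(\BH_0-\L)^{-1/2},\qquad (\BK(\L)f,g)=\bb[C_\L f,C_\L g].
\]

For $\a>0$ we define an operator $\BS_\a$ as follows: $\BS_\a u=f$ means
that $u\in\gd$ and $\bh_\a[u,v]=(f,v)$ for all $v\in\gd$. This operator
is symmetric; we do not assume that its domain is dense. A number
$\L<\l_0$ is an eigenvalue of $\BS_\a$ if and only if $1/\a$ is an
eigenvalue of $\BK(\L)$.

The spectral measure of a self-adjoint operator $T$ is denoted by
$E(\cdot\,;T)$. If $\{f_j\}$ is a generating sequence for $T$, the
direct integral decomposition (see \cite[Chapter 1]{Y}) gives
\begin{equation}\label{rank}
\gm(\l;T)=\sup_N\ \rank
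\Bigl[\frac{d}{d\l}\bigl(E(\l;T)f_j,f_k\bigr)\Bigr]_{j,k\le N}
\qquad\text{for a.e. }\l .
\end{equation}
When $T$ depends on a parameter, we use \eqref{rank} to fix a jointly
measurable version of the multiplicity.

A densely defined operator $H$ is called \emph{m-dissipative} if
$\im(Hu,u)\le0$ on its domain and the upper half-plane $\C_+$ lies in
its resolvent set. Then $e^{-itH}$, $t\ge0$, is a contraction semigroup
and $\Theta=(H+i)(H-i)^{-1}$ is a contraction. Let $\d(H)\le\infty$ be
the rank of the non-negative form $-\im(Hu,u)$. Since
$\|f\|^2-\|\Theta f\|^2=-4\im(Hu,u)$ for $f=(H-i)u$, we have
$\d(H)=\rank(I-\Theta^*\Theta)$. The semigroup preserves the norm if and
only if $\d(H)=0$.

The minimal unitary dilation of $\Theta$ is the Cayley transform of a
self-adjoint operator $\wt H$, acting in a space which contains $\GH$ as
a generating subspace \cite[Chapters I, III]{SF}. Let $\CE$ be the
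compression of $E(\cdot\,;\wt H)$ to $\GH$. Then $\CE(\R)=I$ and
\begin{equation}\label{dil}
(H-z)^{-1}=\int\frac{\CE(d\l)}{\l-z},\quad z\in\C_+;\qquad
e^{-itH}=\int e^{-it\l}\CE(d\l),\quad t\ge0 .
\end{equation}
We call $\CE$ the spectral measure of $H$. If $H$ is self-adjoint, then
$\wt H=H$.

\begin{lem}\label{dilation}
{\rm 1)} $\gm(\l;\wt H)\ge\d(H)$ for a.e.\ $\l$. If $\gm(\l;\wt H)=0$ on
a set of positive measure, then $H$ is self-adjoint.

{\rm 2)} Let $H$ extend a densely defined symmetric operator $S$ with
deficiency indices $(n,n)$. Then $\d(H)\le n$. If $n<\infty$, then for
every self-adjoint extension $\wh H$ of $S$
\[
\gm(\l;\wt H)=\gm(\l;\wh H)+\d(H)\qquad\text{for a.e. }\l .
\]
\end{lem}

\begin{proof}
Let $\CD$ and $\CD_*$ be the closed ranges of $I-\Theta^*\Theta$ and
$I-\Theta\Theta^*$. In Sch\"affer's form \cite[Section I.5]{SF} the
minimal unitary dilation $U$ of $\Theta$ acts in
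\[
\dots\oplus\CD_*\oplus\CD_*\oplus\GH\oplus\CD\oplus\CD\oplus\dots .
\]
It is the shift to the right, except that the central block
$\CD_*\oplus\GH$ is mapped onto $\GH\oplus\CD$ by a unitary matrix whose
entry $\GH\to\GH$ is $\Theta$. Hence $U$ contains a bilateral shift of
multiplicity $\dim\CD$, and also one of multiplicity $\dim\CD_*$. This
proves 1).

In 2), $\Theta$ is isometric on $\Ran(S-i)$, so $I-\Theta^*\Theta$
vanishes there and $\d(H)\le n$. On the same subspace $\Theta$ coincides
with the Cayley transform $\wh U$ of $\wh H$. For $n<\infty$ it follows
that $\Theta-\wh U$ has finite rank, and $\Theta$ has index zero. Thus
$\Theta=W|\Theta|$ with a unitary $W$, whence
$\dim\CD_*=\dim\CD=\d(H)$. Consequently $U$ differs by an operator of
finite rank from the orthogonal sum of $\wh U$ and a bilateral shift of
multiplicity $\d(H)$. Such a perturbation preserves the a.c.\ part of a
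unitary operator up to unitary equivalence \cite[Chapter 6]{Y}.
\end{proof}

\section{The problem of realization}\label{lim}

For $\e>0$ the form $\e\bh_0+i\bh_\a$ is closed and sectorial on $\gd$.
Hence the form $(1-i\e)\bh_0-\a\bb$ defines an operator $\BH_{\a,\e}$,
and $-i\BH_{\a,\e}$ generates a semigroup \cite[Chapters VI, IX]{K}.

\begin{thm}\label{exist}
For a.e.\ $\a>0$ there is an m-dissipative operator
$\BH_\a\supset\BS_\a$ such that $e^{-it\BH_{\a,\e}}\to e^{-it\BH_\a}$
strongly as $\e\searrow0$, for all $t\ge0$.
\end{thm}

We call such values of $\a$ \emph{admissible}. For them we write
$\d(\a)=\d(\BH_\a)$ and denote by $\CE_\a$ the spectral measure of
$\BH_\a$.

Adding a real constant $c$ to $\BH_0$ adds $(1-i\e)c$ to $\BH_{\a,\e}$,
and so it adds $c$ to $\BH_\a$. In the proofs we may therefore assume
that $\l_0>0$. We then write $C=C_0$ and $\BK=\BK(0)$. For $\mu$ in the
lower half-plane $\C_-$, let $\BT_\mu$ be the m-dissipative operator of
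the form $\mu\bh_0-\bb$. Its resolvent is
\begin{equation}\label{R}
R(\mu,w)=(\BT_\mu-w)^{-1}=C(\mu-\BK-wC^2)^{-1}C,\qquad \im w\ge0,
\end{equation}
and $\BH_{\a,\e}=\a\BT_{(1-i\e)/\a}$.

\begin{proof}[Proof of Theorem \ref{exist}]
For $w\in\C_+$ we have
\begin{equation}\label{diss}
\im(R(\mu,w)f,f)\ge\im w\,\|R(\mu,w)f\|^2,\qquad
\|R(\mu,w)\|\le(\im w)^{-1}.
\end{equation}
So $R(\cdot,i)$ is bounded and analytic in $\C_-$. By Fatou's theorem
\cite[Section V.2]{SF}, $R(\mu-i\e,i)$ converges strongly for a.e.\
$\mu\in\R$. For these $\mu$, the Neumann series and the uniform bound in
\eqref{diss} extend the convergence to all $w\in\C_+$. The limit
$R(\mu,w)$ satisfies the resolvent identity and \eqref{diss}. For each
$w$, the function $R(\cdot,w)$ is the Poisson integral of these boundary
values.

The kernel of $R(\mu,w)$ does not depend on $w$, and by \eqref{diss} it
contains the kernel of the adjoint. Let $P_\mu$ be the orthogonal
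projection onto it. For $y>0$ the operator $y\im R(\mu,iy)$ lies between
$0$ and $I$ and annihilates this kernel. Hence
\[
q_y(\mu):=\|f\|^2-y\im(R(\mu,iy)f,f)\ge\|P_\mu f\|^2 .
\]
On the other hand,
\[
\int_\R\frac{q_y(\mu)\,d\mu}{\pi(1+\mu^2)}=q_y(-i)\to0,
\qquad y\to\infty,
\]
because $\BT_{-i}$ is m-dissipative. By Fatou's lemma, $P_\mu f=0$ for
a.e.\ $\mu$. Letting $f$ run over a countable dense set, we get
$P_\mu=0$ a.e. Thus for a.e.\ $\mu\in\R$ the limit $R(\mu,w)$ is
injective and has dense range. It is therefore the resolvent of an
m-dissipative operator $\BT_\mu$. We put $\BH_\a=\a\BT_{1/\a}$. The
semigroups converge by the Trotter--Kato theorem.

Finally, let $u\in\Dom\BS_\a$, $\mu=1/\a$, and
$v=R(\mu-i\e,i)(\mu\BS_\a-i)u-u$. Then
\[
(\mu-i\e)\bh_0[v]-\bb[v]-i\|v\|^2=i\e\bh_0[u,v].
\]
The imaginary part gives
$\e\bh_0[v]+\|v\|^2\le\e\,\bh_0[u]^{1/2}\bh_0[v]^{1/2}$, so that
$\|v\|^2\le\e\bh_0[u]/4$. Letting $\e\to0$ we obtain
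$\BS_\a\subset\BH_\a$.
\end{proof}

For a fixed $f\in\GH$, denote by $\s_\mu$ the spectral measure of
$\BT_\mu$ in the state $f$. Its mass is $\|f\|^2$. It depends measurably
on $\mu$, since its Poisson integrals do. Let
$p_\e(x)=\e/(\pi(x^2+\e^2))$ and
\[
\nu(d\mu,dw)=d\mu\,\s_\mu(dw).
\]
The Poisson formula in $\mu$ and \eqref{dil} give, for real $\mu,w$ and
$\e,\eta>0$,
\begin{equation}\label{poisson}
\frac1\pi\im(R(\mu-i\e,w+i\eta)f,f)
=\iint p_\e(\mu-\mu')\,p_\eta(w-w')\,\nu(d\mu',dw').
\end{equation}

The operator $\BH_\a$ is not an artefact of the damping. Every
self-adjoint cut-off, for instance a truncation of the oscillator, leads
to it after averaging over $\a$.

\begin{thm}\label{cut}
Let $\bb_N$ be Hermitian forms on $\gd$ whose Birman--Schwinger
operators $\BK_N(\L)$ are compact and converge strongly to $\BK(\L)$.
Let $\BH^N_\a$ be the self-adjoint operator of the form $\bh_0-\a\bb_N$.
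Then for any $f\in\GH$, $t\ge0$ and any compact interval
$\Delta\subset(0,\infty)$,
\[
e^{-it\BH^N_\a}f\to e^{-it\BH_\a}f\qquad
\text{weakly in }L^2(\Delta,d\a;\GH).
\]
Consequently,
\[
\lim_{N\to\infty}\int_\Delta\|e^{-it\BH^N_\a}f-e^{-it\BH_\a}f\|^2d\a
=\int_\Delta\bigl(\|f\|^2-\|e^{-it\BH_\a}f\|^2\bigr)d\a .
\]
\end{thm}

\begin{proof}
Let $R_N$ and $\nu_N$ correspond to $\bb_N$. For $\mu>0$ the boundary
operator is $\mu\BH^N_{1/\mu}$, by the inclusion in
Theorem~\ref{exist}. Fix $w\in\C_+$. By \eqref{R}, the uniformly bounded
analytic functions $(R_N(\cdot,w)f,f)$ converge to $(R(\cdot,w)f,f)$
pointwise in $\C_-$. So their boundary values converge weak-$*$ in
$L^\infty(\R)$. Taking imaginary parts, we get
\[
\int\psi(\mu)F(w)\,d\nu_N\to\int\psi(\mu)F(w)\,d\nu
\]
for $\psi\in C_c(0,\infty)$ and all Poisson kernels $F$. By density this
holds for all continuous $F$ vanishing at infinity. For $\psi\ge0$ the
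measures $\psi\nu_N$ and $\psi\nu$ have equal masses, so their vague
convergence is weak convergence. We may therefore integrate the function
$e^{-itw/\mu}$. By \eqref{dil} and polarization this gives the first
assertion. The second follows by expanding the square.
\end{proof}

\section{The Birman--Schwinger identity. Spectral properties}\label{bs}

We now come to the main result.

\begin{thm}\label{main}
For every $f\in\GH$ and every Borel function $g\ge0$ on
$(0,\infty)\times(-\infty,\l_0)$,
\begin{equation}\label{id}
\begin{split}
\int_0^\infty&\frac{d\mu}{\mu}\int_{\L<\l_0}
g(\mu,\L)\,\bigl(\CE_{1/\mu}(d\L)f,f\bigr)\\
&=\int_{-\infty}^{\l_0}d\L\int_{\mu>0}
g(\mu,\L)\,\bigl(E(d\mu;\BK(\L))C_\L f,C_\L f\bigr).
\end{split}
\end{equation}
\end{thm}

For compact $\BK(\L)$ both measures in \eqref{id} are carried by the
eigenvalue curves. The identity then combines the classical principle
with the Feynman--Hellmann formula.

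\begin{proof}
Both sides define locally finite measures, so it suffices to take $g$
continuous with compact support. Adding a constant to $\BH_0$, we
arrange that $\l_0>0$ and that $\L<0$ on the support of $g$.

If $\mu\in\C_-$ and $\L<0$, then $\mu\L\in\C_+$. The operator
$\BT_\mu-\mu\L$ has the form $\mu(\bh_0-\L)-\bb$, and therefore
\begin{equation}\label{slant}
R(\mu,\mu\L)=C_\L(\mu-\BK(\L))^{-1}C_\L .
\end{equation}
We compute in two ways the limit of
\[
I_\e=\frac1\pi\iint g(\mu,\L)\,
\im\bigl(R(\mu-i\e,(\mu-i\e)\L)f,f\bigr)\,d\mu\,d\L .
\]

By \eqref{slant} and the spectral theorem,
\[
I_\e=\int d\L\int\bigl(p_\e*g(\cdot,\L)\bigr)(\mu)\,
\bigl(E(d\mu;\BK(\L))C_\L f,C_\L f\bigr).
\]
The convolutions converge to $g$ uniformly, and $\L$ runs over a compact
set. So $I_\e$ tends to the right-hand side of \eqref{id}.

Now introduce the variable $w=\mu\L$ and put
$G(\mu,w)=\mu^{-1}g(\mu,w/\mu)$, extended by zero. We have
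$(\mu-i\e)\L=w+i\e|w|/\mu$. Hence \eqref{poisson} gives
$I_\e=\int G_\e\,d\nu$, where
\[
G_\e(\mu',w')=\iint G(\mu,w)\,p_\e(\mu-\mu')\,
p_{\e|w|/\mu}(w-w')\,d\mu\,dw .
\]
On the support of $G$ the ratio $|w|/\mu$ lies in a compact subset of
$(0,\infty)$. So $p_{\e|w|/\mu}\le c\,p_\e$ there, with $c$ independent
of $\e$. After the substitution $\mu=\mu'+\e s$, $w=w'+\e t$, dominated
convergence shows that $G_\e\to G$ at every point. The same bound gives
\[
|G_\e(\mu',w')|\le c'(1+\mu'^2)^{-1},\qquad \e\le1 .
\]
This majorant is $\nu$-integrable, since all the measures $\s_\mu$ have
mass $\|f\|^2$. Therefore
\[
I_\e\to\int G\,d\nu
=\int_0^\infty\frac{d\mu}\mu\int g(\mu,w/\mu)\,\s_\mu(dw).
\]
As $\BH_{1/\mu}=\BT_\mu/\mu$, this is the left-hand side of \eqref{id}.
\end{proof}

\begin{thm}\label{mult}
{\rm 1)} For a.e.\ $\a>0$ one has
\begin{equation}\label{m1}
\gm(1/\a;\BK(\L))=\gm(\L;\wt\BH_\a)\ge\d(\a)
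\qquad\text{for a.e. }\L<\l_0 .
\end{equation}
For such $\a$ the operator $\BH_\a$ is self-adjoint whenever the
left-hand side vanishes on a set of $\L$ of positive measure.

{\rm 2)} Let $\a$ be as in {\rm 1)}, and let a densely defined
restriction of $\BS_\a$ have finite deficiency indices $(n,n)$, where
$n=0$ is allowed. Then $\d(\a)\le n$, and each of its self-adjoint
extensions $\wh\BH_\a$ satisfies \eqref{intro} for a.e.\ $\L<\l_0$.

{\rm 3)} Let $\Delta\subset(0,\infty)$ and $I\subset(-\infty,\l_0)$ be
non-empty open intervals. The operator $\BK(\L)$ has no singular
spectrum in $\Delta$ for a.e.\ $\L\in I$ if and only if
$\wt\BH_{1/\mu}$ has no singular spectrum in $I$ for a.e.\
$\mu\in\Delta$.

{\rm 4)} If $\BK(\L)$ has pure point spectrum in $\Delta$ for a.e.\
$\L\in I$, then for a.e.\ $\mu\in\Delta$ the operator $\BH_{1/\mu}$ is
self-adjoint and has pure point spectrum in $I$.
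\end{thm}

\begin{proof}
Consider a planar measure $dx\,\tau_x(dy)$, where $\tau_x$ is a
measurable family of finite measures. The set of points $(x,y)$ at which
the symmetric derivative of $\tau_x$ is infinite is measurable and has
zero area. Its sections carry the singular parts of the $\tau_x$. Hence
the a.c.\ and singular parts of the planar measure are
$\tau_x'(y)\,dx\,dy$ and $dx\,\tau_x^{sing}(dy)$.

We apply this to both sides of \eqref{id}, with $f$ running over a
countable dense set. Equality of the singular parts gives 3). Equality
of the densities gives, after polarization,
\[
\frac1\mu\,\frac{d}{d\L}\bigl(\CE_{1/\mu}(\L)f_j,f_k\bigr)
=\frac{d}{d\mu}\bigl(E(\mu;\BK(\L))C_\L f_j,C_\L f_k\bigr)
\]
for a.e.\ $(\mu,\L)$ and all vectors $f_j,f_k$ of an orthonormal basis
of $\GH$. This basis is generating for $\wt\BH_{1/\mu}$. The vectors
$C_\L f_j$ span a dense subspace, so they are generating for $\BK(\L)$.
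Now \eqref{rank} and Fubini's theorem give the equality in \eqref{m1}.
The rest of 1), and also 2), follow from Lemma~\ref{dilation}.

To prove 4), let $Z$ be the set of pairs $(\mu,\L)$ such that $\mu$ is
an eigenvalue of $\BK(\L)$. It is a Borel set, because
$(E(\{\mu\};\BK(\L))f_j,f_j)$ is the limit of the continuous functions
$\e\im((\mu-i\e-\BK(\L))^{-1}f_j,f_j)$. Take for $g$ in \eqref{id} the
indicator of $(\Delta\times I)\setminus Z$. We find that for a.e.\
$\mu\in\Delta$ the measure $\CE_{1/\mu}$ is carried, within $I$, by the
eigenvalues of $\BS_{1/\mu}$. A symmetric operator in a separable space
has at most countably many eigenvalues. So $\wt\BH_{1/\mu}$ has pure
point spectrum in $I$, and Lemma~\ref{dilation} shows that
$\BH_{1/\mu}$ is self-adjoint.
\end{proof}

\begin{rem}
There is a version which covers all real energies. Let $\l_0>0$. For
fixed $\mu\in\C_-$ the function \eqref{R} is bounded and analytic in
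$\im w\ge0$. Applying the Poisson formula in $w$, we see that
\eqref{poisson} also holds with $\nu$ replaced by
$dw\,(E(d\mu;\BK+wC^2)Cf,Cf)$. A positive measure is determined by its
double Poisson integral, so these two measures coincide. As above, for
a.e.\ $(\a,\L)\in(0,\infty)\times\R$,
\[
\gm(\L;\wt\BH_\a)=\gm\bigl(1/\a;\ \BK+\a^{-1}\L\,\BH_0^{-1}\bigr).
\]
\end{rem}

\section{Conservation and loss of probability}\label{cons}

It remains to find out how the multiplicity is shared between the two
terms in \eqref{intro}. Throughout this section $\l_0>0$. The Cayley
transform of $\BT_\mu$ is
\[
\Theta(\mu)=I+2iR(\mu,i)=I-2iC(\BK+iC^2-\mu)^{-1}C .
\]
As a function of $\mu$, this is the characteristic function of the
bounded operator $\BK+i\BH_0^{-1}$. This observation leads to an exact
criterion, which is a localized form of the relation between inner
characteristic functions and stable semigroups \cite[Chapter VI]{SF}.
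Put
\[
Z(s)=\exp\bigl(is\BK-s\BH_0^{-1}\bigr),\qquad s\ge0 .
\]

\begin{thm}\label{sum}
Let $f\in\GH$ and $\phi_s=Z(s)Cf$. For every bounded continuous $\chi$,
\begin{equation}\label{rule}
\lim_{s\to\infty}(\chi(\BK)\phi_s,\phi_s)
=\frac1{4\pi}\int_\R\chi(\mu)
\bigl(\|f\|^2-\|\Theta(\mu)f\|^2\bigr)\,d\mu .
\end{equation}
Let $\Delta\subset(0,\infty)$ be open. Then $\d(1/\mu)=0$ for a.e.\
$\mu\in\Delta$ if and only if $\chi(\BK)Z(s)\to0$ strongly as
$s\to\infty$, for all $\chi\in C_c(\Delta)$.
\end{thm}

\begin{proof}
Let $y(s)=C\phi_s$. For $t\ge0$ we have
\[
\frac d{ds}(\phi_{s+t},\phi_s)=-2(y(s+t),y(s)).
\]
Taking $t=0$ we see that $y\in L^2(\R_+;\GH)$. Duhamel's formula then
gives $\phi_{s+t}-e^{it\BK}\phi_s\to0$ as $s\to\infty$. Hence
\begin{equation}\label{char}
\lim_{s\to\infty}(e^{it\BK}\phi_s,\phi_s)
=(y(t),f)-2\int_0^\infty(y(s+t),y(s))\,ds .
\end{equation}

By \eqref{R}, $R(\mu,i)f=i\int_0^\infty e^{-is\mu}y(s)\,ds$ for
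$\mu\in\C_-$, and for real $\mu$ this holds in the $L^2$ sense. By
Plancherel's theorem, the integral in \eqref{char} equals
$(2\pi)^{-1}\int e^{it\mu}\|R(\mu,i)f\|^2d\mu$. Further,
$2\im(R(\mu,i)f,f)$ is the Fourier transform of the Hermitian extension
of $(y(s),f)$ to $\R$. This extension is bounded, continuous and square
integrable, and its transform is non-negative. So the transform is
integrable, and
$(y(t),f)=\pi^{-1}\int e^{it\mu}\im(R(\mu,i)f,f)\,d\mu$. Since
\[
\|f\|^2-\|\Theta(\mu)f\|^2=4\im(R(\mu,i)f,f)-4\|R(\mu,i)f\|^2,
\]
we obtain \eqref{rule} for $\chi(\mu)=e^{it\mu}$, $t\ge0$, and by
conjugation for $t<0$. L\'evy's continuity theorem gives the general
case.

The last assertion follows by applying \eqref{rule} to $|\chi|^2$,
because $\Ran C$ is dense and $\|Z(s)\|\le1$.
\end{proof}

We turn to the opposite situation, in which the whole multiplicity goes
into the loss of probability.

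\begin{prop}\label{lap}
Let $\BS_\a$ be densely defined and $\mu=1/\a$. Suppose that the limit
$R_0=\lim_{\e\searrow0}R(\mu-i\e,0)$ exists in the operator norm, and
that $\mu R_0-\BH_0^{-1}$ is compact. Then

\noindent{\rm 1)} $\a$ is admissible and $\d(\a)=\rank\im R_0$;

\noindent{\rm 2)} the spectrum of $\BH_\a$ outside $\s_{ess}(\BH_0)$ is
discrete;

\noindent{\rm 3)} $\BS_\a$ has a self-adjoint extension with the
essential spectrum $\s_{ess}(\BH_0)$. Its deficiency indices are equal
and not less than $\d(\a)$.
\end{prop}

\begin{proof}
The existence of the limit implies that $\mu$ is not an eigenvalue of
$\BK$. If $u=C\phi\in\Dom\BS_\a$, then $(\mu-\BK)\phi=\mu C\BS_\a u$.
Since $(\mu\mp i\e-\BK)^{-1}(\mu-\BK)\to I$ strongly, we get
\begin{equation}\label{inv}
\mu R_0\BS_\a u=\mu R_0^*\BS_\a u=u .
\end{equation}
So $R_0$, $R_0^*$ and $\re R_0$ have dense ranges, and hence all three
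are injective. For small $w$ the resolvents $R(\mu-i\e,w)$ converge to
$R_0(I-wR_0)^{-1}$. Thus $\a$ is admissible and
$\BH_\a=(\mu R_0)^{-1}$. For $u=\mu R_0f$ we have
$-\im(\BH_\a u,u)=\mu(\im R_0\,f,f)$, which proves 1).

The operator $\BH_\a^{-1}-\BH_0^{-1}$ is compact, and the complement of
$\s_{ess}(\BH_0^{-1})$ in $\C$ is connected. So 2) follows from the
analytic Fredholm theorem. By \eqref{inv}, $(\mu\re R_0)^{-1}$ is a
self-adjoint extension of $\BS_\a$. Weyl's theorem and
Lemma~\ref{dilation} give 3).
\end{proof}

\begin{thm}\label{hs}
Let all the $\BS_\a$ be densely defined, and let $\Pi$ be the orthogonal
projection onto the closure of $\Ran\BK$. If $C\Pi$ is a
Hilbert--Schmidt operator, then for a.e.\ $\a$ the conclusions of
Proposition~\ref{lap} hold and
\[
\d(\a)=\gm(1/\a;\BK).
\]
\end{thm}

\begin{proof}
We have
$R(\mu,0)-\mu^{-1}\BH_0^{-1}=C\Pi\bigl((\mu-\BK)^{-1}-\mu^{-1}\bigr)\Pi C$.
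By the Birman--Entina theorem \cite[Section 6.1]{Y}, the resolvent of a
self-adjoint operator, bordered by Hilbert--Schmidt operators, has
boundary values in the Hilbert--Schmidt norm almost everywhere. So
Proposition~\ref{lap} applies for a.e.\ $\a$. Moreover, a.e.\
\[
(\im R_0\,f_j,f_k)=\pi\frac d{d\mu}(E(\mu;\BK)Cf_j,Cf_k),
\]
and it remains to use \eqref{rank}.
\end{proof}

\section{Transmission problems. The case of band matrices}\label{band}

Let $A=\operatorname{diag}\{a_n\}$ in $\ell^2$, where
$0<a_1\le a_2\le\dots$ and $a_n\to\infty$. Let $B=\{b_{mn}\}$ be a
Hermitian matrix such that $A^{-1/4}BA^{-1/4}$ is bounded. For
$U=\{u_n\}$ in $\GH=L^2(\R;\ell^2)$ we put
\[
\bh_0[U]=\sum_n\int_\R\bigl(|u_n'|^2+a_n|u_n|^2\bigr)dx,\qquad
\bb[U]=(BU(0),U(0)).
\]
The form $\bh_\a$ corresponds to the expression $-U''+AU$, $x\ne0$, with
continuity at $x=0$ and the transmission condition
\begin{equation}\label{trans}
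U'(0+)-U'(0-)=-\a BU(0).
\end{equation}
The operators $\BS_\a$ are densely defined, since their domains contain
all finite sequences of functions from $C_c^\infty(\R\setminus\{0\})$.

For $\L<a_1$ let $\kappa_n=(a_n-\L)^{1/2}$ and
$\Gamma_\L F=\{(2\kappa_n)^{1/2}(C_\L F)_n(0)\}$. The integral kernels
of $(-d^2/dx^2+\kappa^2)^{-1}$ and of its square take the values
$(2\kappa)^{-1}$ and $(4\kappa^3)^{-1}$ on the diagonal. Therefore
$\Gamma_\L\Gamma_\L^*=I$ and $\Gamma_0C^2\Gamma_0^*=(2A)^{-1}$. In
particular, $\bb$ is bounded relative to $\bh_0$, and
\begin{equation}\label{J}
\BK(\L)=\Gamma_\L^*\BJ(\L)\Gamma_\L,\qquad
\BJ(\L)=\tfrac12(A-\L)^{-1/4}B(A-\L)^{-1/4}.
\end{equation}
So $\BK(\L)$ is unitarily equivalent to $\BJ(\L)\oplus0$. Also
$C\Gamma_0^*=V(2A)^{-1/2}$ with an isometry $V$, whence
\begin{equation}\label{RJ}
R(\mu,0)=\mu^{-1}\BH_0^{-1}
+\tfrac12VA^{-1/2}\bigl((\mu-\BJ(0))^{-1}-\mu^{-1}\bigr)A^{-1/2}V^* .
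\end{equation}

In the rest of this section $B$ is a band matrix: $b_{mn}=0$ for
$|m-n|>r$. Let $\BS_\a^\bullet\subset\BS_\a$ be the operator defined on
the finite sequences of continuous functions
$u_n\in H^2(\R\setminus\{0\})$ which satisfy \eqref{trans}. For any real
$\L$ we define $\BJ(\L)$ by \eqref{J} after deleting the first $N$ rows
and columns, where $a_{N+1}>\L$. Its a.c.\ multiplicity does not depend
on $N$.

\begin{thm}\label{dich}
{\rm 1)} Let $\sum a_n^{-1}=\infty$. Then $\BS_\a^\bullet$ is
essentially self-adjoint for all $\a$. For a.e.\ $\a$ its closure
$\BH_\a$ satisfies
\[
\gm(\L;\BH_\a)=\gm(\L;\BH_0)+\gm(1/\a;\BJ(\L))
\qquad\text{for a.e. }\L\in\R .
\]

{\rm 2)} Let $\sum a_n^{-1}<\infty$. Then for a.e.\ $\a$ the operator
$\BS_\a^\bullet$ has equal deficiency indices $n(\a)$, and
\[
\gm(1/\a;\BJ(0))=\d(\a)\le n(\a)\le r .
\]
All its self-adjoint extensions have the same essential spectrum and the
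same a.c.\ multiplicity function as $\BH_0$.
\end{thm}

\begin{proof}
We begin with the deficiency indices, using Carleman's classical
argument. Let $z\notin\R$ and $\kappa_n=(a_n-z)^{1/2}$, $\re\kappa_n>0$.
Integration by parts shows that the elements of
$\ker((\BS_\a^\bullet)^*-z)$ have the components
$w_ne^{-\kappa_n|x|}$, where
\[
2\kappa_nw_n=\a\sum_mb_{nm}w_m,\qquad
\{x_n\}:=\{a_n^{-1/4}|w_n|\}\in\ell^2 .
\]
Multiply the equation by $\overline{w_n}$, sum over $n\le N$ and take
the imaginary part:
\begin{equation}\label{flux}
2\sum_{n\le N}|w_n|^2\im\kappa_n
=\a\im\sum_{n\le N<m}b_{nm}w_m\overline{w_n}.
\end{equation}
The numbers $\im\kappa_n$ are non-zero and have the same sign. So a
solution which vanishes for $N<n\le N+r$ vanishes for all $n\le N$. Any
$r+1$ independent solutions would remain independent on $\{n\le N\}$ for
large $N$, which is thus impossible. Hence both indices are at most $r$.

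For a non-zero solution, the left-hand side of \eqref{flux} is bounded
away from zero for large $N$. Since $|b_{nm}|\le c(a_na_m)^{1/4}$, we
get
\[
a_{N+r}^{-1}\le c'\sum_{|n-N|\le r}x_n^2 ,
\]
and so $\sum a_n^{-1}<\infty$. This proves the essential
self-adjointness in 1).

Next, let $\BS_\a^{\bullet,N}$ be the operator of the same kind built
from the components with $n>N$, and let $\BH_0^{[N]}$ be the part of
$\BH_0$ acting on the first $N$ components. The restriction of
$\BS_\a^\bullet$ by the conditions $u_n(0)=0$, $n\le N+r$, is densely
defined and has finite deficiency indices. It is also a restriction of
$\BH_0^{[N]}\oplus\BS_\a^{\bullet,N}$. Let $\wh\BH_\a$ and
$\wh\BH_\a^N$ be self-adjoint extensions of $\BS_\a^\bullet$ and
$\BS_\a^{\bullet,N}$. Then the resolvents of $\wh\BH_\a$ and
$\BH_0^{[N]}\oplus\wh\BH_\a^N$ differ by an operator of finite rank.
Therefore
\begin{equation}\label{tail}
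\gm(\L;\wh\BH_\a)=\gm(\L;\BH_0)+\gm(\L;\wh\BH_\a^N)
\qquad\text{for a.e. }\L<a_{N+1}.
\end{equation}

In case 1) we apply Theorem~\ref{mult} to $\BS_\a^{\bullet,N}$, for
which $\l_0=a_{N+1}$ and $n=0$. It shows that the last term in
\eqref{tail} is $\gm(1/\a;\BJ(\L))$. As $N$ is arbitrary, 1) follows.

In case 2) the operator $C\Gamma_0^*$ is Hilbert--Schmidt, so
Theorem~\ref{hs} applies. It gives the assertion on the indices and one
extension with the essential spectrum $\s_{ess}(\BH_0)$. The indices are
finite, so all the extensions have this property. For the same reason
$\s_{ess}(\wh\BH_\a^N)=[a_{N+1},\infty)$ for a.e.\ $\a$ and all $N$. So
the last term in \eqref{tail} vanishes.
\end{proof}

Results on the a.c.\ spectrum of bounded Jacobi matrices now turn into
results on phase transitions. Here is an example in which no asymptotics
of solutions is needed.

\begin{cor}\label{var}
Let $r=1$, and put
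\[
\beta_n=\frac{|b_{n,n+1}|}{2(a_na_{n+1})^{1/4}},\qquad
\gamma_n=\frac{b_{nn}}{2a_n^{1/2}} .
\]
Suppose that $\beta_n\to\beta>0$, $\gamma_n\to0$ and
\[
\sum_n\bigl(|\beta_{n+1}-\beta_n|^2+|\gamma_{n+1}-\gamma_n|^2\bigr)
<\infty .
\]
Then the following holds for a.e.\ $\a>\a_*=(2\beta)^{-1}$. If
$\sum a_n^{-1}=\infty$, then $\gm(\L;\BH_\a)=\gm(\L;\BH_0)+1$ a.e.\ on
$\R$. If $\sum a_n^{-1}<\infty$, then $\d(\a)=n(\a)=1$.
\end{cor}

\begin{proof}
By the theorem of Kaluzhny and Shamis \cite{KS}, a one-sided Jacobi
matrix with positive off-diagonal entries $\beta_n$ and diagonal entries
$\gamma_n$ satisfying these conditions has a.c.\ multiplicity one a.e.\
on $[-2\beta,2\beta]$. Up to a diagonal unitary transformation,
$\BJ(\L)$ has the entries $\beta_n\theta_n\theta_{n+1}$ and
$\gamma_n\theta_n^2$, where $\theta_n=(1-\L/a_n)^{-1/4}$. The sequence
$\theta_n$ is monotone and tends to $1$. So these entries satisfy the
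same conditions for large $n$, and Theorem~\ref{dich} applies.
\end{proof}

For $\BA_\a$ we have $a_n=n-1/2$ and $\beta=2^{-3/2}$, so that
$\a_*=\sqrt2$ and the series diverges. For $\BM_\a$ we have $a_n=n^2$
and $\beta=1/2$, so that $\a_*=1$ and the series converges. For
$\BL_\a+I$ the levels are $n^2+1$, $n\in\mathbb Z$. Ordering the indices
as $0,1,-1,2,-2,\dots$ gives $r=2$. Up to finite rank, $\BJ(0)$ is then
the orthogonal sum of two Jacobi matrices with $\beta=1/2$, and
$\d(\a)=n(\a)=2$ for a.e.\ $\a>1$.

\begin{rem}\label{sharp}
For any levels $a_n$ one may take $\beta_n=1/2$, $\gamma_n=0$. Thus the
Hilbert--Schmidt condition of Theorem~\ref{hs} is sharp in this class:
whenever $\sum a_n^{-1}=\infty$, some $B$ produces new a.c.\ spectrum
for a.e.\ $\a>1$. In the convergent case $\BJ(0)$ may be any bounded
Jacobi matrix. By Favard's theorem, every measurable subset of
$[1,\infty)$ therefore occurs, up to a null set, as
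$\{\a:\d(\a)>0\}$.

Exceptional couplings do occur in case 2). According to
\cite[Section 7]{RS}, $\s_{ess}(\BM_1)=[0,\infty)$, whereas
$\s(\BM_0)=[1,\infty)$.
\end{rem}

\section{A model in higher dimensions}\label{high}

Let $Y$ be a closed connected Riemannian manifold of dimension $d\ge2$,
and let $X\not\equiv0$ be a smooth real vector field on $Y$. We take
\[
A=I-\Delta_Y,\qquad B=-i(2X+\dv X),
\]
and identify $L^2(Y)$ with $\ell^2$ by means of an orthonormal basis
$\{e_n\}$ of eigenfunctions of $A$. Then $\BS_\a$ is $I-\Delta$ on the
cylinder $\R\times Y$ with the condition \eqref{trans}. The choice
$Y=\mathbb S^1$, $X=\cos y\,\partial_y$ would give $\BL_\a+I$.

The operator $\BJ=\BJ(0)$ is a classical pseudodifferential operator of
order zero, with the principal symbol
\[
k(y,\xi)=\langle X(y),\xi\rangle/|\xi| .
\]
Its essential spectrum is the range of $k$, so the critical value is
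$\a_*=1/\max|X|$. The next notion is taken from \cite{CS}, \cite{C}.

\begin{defn}
A value $\mu>0$ of $k$ is an \emph{escape level} if there is a smooth
real function $\ell$ on $T^*Y\setminus0$, homogeneous of degree one,
whose Poisson bracket $\{k,\ell\}$ is positive on $k^{-1}(\mu)$.
\end{defn}

The escape levels form an open set, and the eigenvalues of $\BJ$ do not
accumulate inside it \cite[Section 5]{C}. For $d=2$, every regular level
whose characteristic foliation is Morse--Smale is an escape level
\cite[Section 7]{C}.

\begin{thm}\label{highthm}
{\rm 1)} Let $1/\a$ be an escape level which is not an eigenvalue of
$\BJ$. Then $\a$ is admissible, $\d(\a)=\infty$, and the deficiency
indices of $\BS_\a$ are $(\infty,\infty)$. The spectrum of $\BH_\a$
outside $[1,\infty)$ is discrete, and $\BS_\a$ has a self-adjoint
extension with the essential spectrum $[1,\infty)$.

{\rm 2)} Suppose that all the points of global maximum of $|X|^2$ are
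non-degenerate. Then there is $\a_1>\a_*$ such that $1/\a$ is an escape
level for all $\a\in(\a_*,\a_1)$.
\end{thm}

\begin{proof}
1) Let $D$ be a symmetric first order pseudodifferential operator with
the principal symbol $\ell$. It is essentially self-adjoint on
$C^\infty(Y)$. Put $\jD=(I+D^2)^{1/2}$. We use the following facts of
Mourre theory, see \cite[Section 5]{C}. The function
$t\mapsto e^{itD}\BJ e^{-itD}$ is smooth in the operator norm. On a
small open interval $I\ni1/\a$ of escape levels the strict Mourre
estimate holds:
\[
E(I;\BJ)\,i[\BJ,D]\,E(I;\BJ)\ge cE(I;\BJ),\qquad c>0 .
\]
The operators $\jD^{-1}(\mu\mp i\e-\BJ)^{-1}\jD^{-1}$ converge in norm,
locally uniformly on $I$. In particular, on $I$
\[
\jD^{-1}E(d\mu;\BJ)\jD^{-1}=M(\mu)\,d\mu
\]
with a norm continuous function $M$.

The operator $F=\jD A^{-1/2}$ is bounded and has dense range, and
$A^{-1/2}$ is compact. By \eqref{RJ}, Proposition~\ref{lap} applies, and
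$\im R_0=\frac\pi2VF^*M(1/\a)FV^*$. So it only remains to prove that
$M(\mu)$ has infinite rank for every $\mu\in I$.

We first show that the rank is constant. Let $Q=E([0,\infty);D)$ and
$Q_j=E([j,j+1);D)$. The smoothness of $e^{itD}\BJ e^{-itD}$ gives
$\|Q_j\BJ Q_l\|\le c_N(1+|j-l|)^{-N}$ for all $N$. Since
$[\BJ,Q]=(I-Q)\BJ Q-Q\BJ(I-Q)$, the operator
\[
W=\jD\,i[\BJ,Q]\,\jD
\]
is bounded. Take a real $\chi\in C_c^\infty(I)$ and put
$\psi_s=e^{-is\BJ}\chi(\BJ)\jD^{-1}u$. The minimal velocity estimate
\cite[Theorem 1.1]{HSS} states that, for $0<c'<c$ and any real $a$,
\[
\bigl\|E((-\infty,a+c's);D)\,e^{-is\BJ}\chi(\BJ)\,
E((a,\infty);D)\bigr\|\to0,\qquad s\to+\infty .
\]
By density, $(I-Q)\psi_s\to0$ as $s\to+\infty$. The same estimate for
$-\BJ$ and $-D$ shows that $Q\psi_s\to0$ as $s\to-\infty$. Integrating
the derivative of $(Q\psi_s,\psi_s)$, we get
\[
\|\psi_0\|^2=\int_\R(W\jD^{-1}\psi_s,\jD^{-1}\psi_s)\,ds .
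\]
Here $\jD^{-1}\psi_s=\int e^{-is\mu}\chi(\mu)M(\mu)u\,d\mu$. By
Plancherel's theorem the last equality becomes
\[
\int\chi^2\,(Mu,u)\,d\mu=2\pi\int\chi^2\,(WMu,Mu)\,d\mu .
\]
Hence $M=2\pi MWM$ on $I$. It follows that $2\pi M(\mu)W$ is an
idempotent of the same rank as $M(\mu)$. It is norm continuous in $\mu$,
so this rank is constant on $I$.

If the rank were finite, then
\[
\sum_na_n^{-1}(\chi^2(\BJ)e_n,e_n)
=\int\chi^2(\mu)\Tr(F^*M(\mu)F)\,d\mu<\infty .
\]
By the local Weyl law \cite[Section 29.1]{H}, the Ces\`aro means of
$(\chi^2(\BJ)e_n,e_n)$ converge to the mean value of $\chi^2(k)$ over
the cosphere bundle $S^*Y$. (One applies it to polynomials in $\BJ$ and
approximates $\chi^2$ uniformly.) This mean value is positive if
$\chi\not\equiv0$. Since $a_n=O(n^{2/d})=O(n)$, the series diverges.
This contradiction proves 1).

2) The Hamiltonian fields of the functions $\ell$ of degree one project
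exactly onto the contact vector fields on $S^*Y$, and $\{k,\ell\}$ is
minus the derivative of $k$ along such a field. We have
$k=|X|\cos\vartheta$, where $\vartheta$ is the angle between $X$ and
$\xi$. So $k$ has finitely many points of global maximum on $S^*Y$, all
non-degenerate. Since $\ell$ can be cut off, it suffices to find near
each such point $\rho$ a contact field $\mathcal Z$ with
$\mathcal Zk<0$ in a punctured neighbourhood of $\rho$.

The Hessian of $k$ at $\rho$ is definite. Hence the line orthogonal to
the contact hyperplane with respect to the Hessian is transversal to
this hyperplane. Multiplying the contact form by a positive function, we
make this line the Reeb direction at $\rho$. Choose Darboux coordinates
$(z,p,q)$ centred at $\rho$, in which the form is
$dz+\frac12(p\,dq-q\,dp)$. Then
\[
k=\max k-c_0z^2-\Phi(p,q)+O\bigl(|(z,p,q)|^3\bigr),
\]
where $c_0>0$ and $\Phi$ is a positive definite quadratic form. The
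field $\mathcal Z=2z\partial_z+p\,\partial_p+q\,\partial_q$ is contact,
and
\[
\mathcal Zk=-4c_0z^2-2\Phi(p,q)+O\bigl(|(z,p,q)|^3\bigr).
\]
This is negative in a punctured neighbourhood of $\rho$.
\end{proof}

\end{document}
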